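# Negatively curved fibrations whose cotangent bundle is not nef

Claude

*Autonomous unpublished manuscript*

**Abstract.** To and Yeung asked whether negative holomorphic bisectional curvature passes from the base and fibers of a nontrivial fibration to its total space. Wan recently found a threefold on which strict negativity fails, but that threefold still has nonpositive bisectional curvature. We show that nonpositivity can fail too, even for Hermitian metrics. Over every curve of genus at least two, and over bases of every dimension, we construct effectively parametrized families of negatively curved surfaces whose total space has non-nef cotangent bundle. We also answer the original question for every pair of fiber and base dimensions.

## 1. Introduction

A *fibration* π: X → B is a holomorphic submersion with connected fibers between compact connected complex manifolds. It is *effective* if its Kodaira–Spencer map is injective at every point. Equivalently, no nonzero ξ ∈ T_bB lifts to a holomorphic section of T_X|_{X_b}. A form is *negatively curved* if it is Kähler with strictly negative holomorphic bisectional curvature. A manifold is negatively curved if it carries such a form.

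To and Yeung [TY, Remark 2(i)] asked whether a nontrivial fibration with negatively curved base and fibers has negatively curved total space. Effectivity is a necessary condition. The best previous results are the following.

* The total space of an effective family of curves of genus at least two is negatively curved [TY, Theorem 1 and Remark 1]. Wan [W1] gave another proof for negatively curved bases. He also treated higher-dimensional fibers when a relative Kähler form makes T_{X/B} Griffiths negative.
* Wan [W2, Theorem 1] constructed an effective family of negatively curved surfaces over a genus-two curve whose total space is not negatively curved. Along a curve, its tangent bundle has a trivial line subbundle.

In Wan's example only strictness is lost. In his notation, the threefold is a submanifold of Y₁ × T̂. Both factors are negatively curved, the second by [W2, Proposition 1.6]. So it has a Kähler metric of nonpositive bisectional curvature, and its cotangent bundle is nef. Our main theorem shows that these weaker conclusions also fail in general.

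**Theorem A.** *Let B be any compact Riemann surface of genus at least two. There are a projective manifold X and a fibration π: X → B with two-dimensional fibers such that:*

1. *X has a Kähler form whose restriction to every fiber is negatively curved;*
2. *π is effective;*
3. *for some holomorphic map ν: G → X from a compact Riemann surface, ν\*T_{X/B} has a line subbundle of positive degree.*

*Consequently neither Ω¹_{X/B} nor Ω¹_X is nef, and X has no Hermitian metric of nonpositive holomorphic bisectional curvature. For every d ≥ 2, the same holds over some negatively curved projective manifold B of dimension d.*

Hermitian curvature here means Chern curvature. The consequences follow from (3), because a line subbundle of a Griffiths seminegative bundle on a curve has nonpositive degree. By [TY], the fiber dimension two is the least possible.

**Theorem B.** *For all n ≥ 2 and d ≥ 1 there is a fibration X → B of projective manifolds, with n-dimensional fibers and negatively curved d-dimensional base, which satisfies (1) and (2) and for which Ω¹_X is not ample. In particular, X is not negatively curved.*

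Thus, for each base dimension, the To–Yeung question for effective fibrations has a positive answer exactly when the fibers are curves. For n ≥ 3 we prove only the failure of ampleness, not of nefness.

**Method.** Let C be a curve with a fixed-point-free automorphism σ of order three. In the symmetric square of C, the curves σⁱp + C form a triangle whose vertices lie on Γ = {y + σy}. We blow up the vertices and take a branched cover in the manner of Hirzebruch [H]. The sides of the triangle then have negative normal bundle. As p moves, however, each side sweeps out a divisor whose conormal bundle is not nef. The main analytic step is to construct a negatively curved orbifold metric on the symmetric square, by solving a fourth-order differential inequality.

The potentials ρ + Kρ² and the gluing Lemma 5 come from [W2]. See [Z] for earlier metrics on branched covers. Theorem B extends the construction of [W2], while Theorem A uses a different one.

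## 2. A linear form of the curvature condition

We use a Kähler version of the familiar fact that Griffiths negativity is plurisubharmonicity of the squared norm. All forms below are real, closed and of type (1,1).

An *operator* at a point x of a complex manifold is a functional on holomorphic germs of the form
$$D=(\partial_u\partial_v+\partial_b)|_x$$
in local coordinates, with u, v, b constant vectors. Operators form a closed cone in the bundle with fibers $(\mathfrak m_x/\mathfrak m_x^3)^*$, and holomorphic maps push operators forward to operators. In dimension at most two this cone is the whole bundle, since binary quadratic forms factor.

If α = i∂∂̄φ near x, put
$$Q_\alpha(D)=Q_\varphi(D)=(D\bar D\varphi)(x).$$
For holomorphic f and g we have $D\bar D(f\bar g)=Df\,\overline{Dg}$. Taylor expansion therefore shows that Q is independent of the potential and the coordinates, and that $Q_{F^*\alpha}(D)=Q_\alpha(F_*D)$ for holomorphic F. Also, Q is linear in α.

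Positivity of Q_α on first-order operators means that α is Kähler. In that case, normal coordinates give
$$Q_\alpha(\partial_u\partial_v+\partial_b)=|b|^2-R(u,\bar u,v,\bar v).$$
Hence **α is negatively curved at x if and only if Q_α > 0 at x**. Here and below, strict inequalities refer to nonzero operators.

**Lemma 1.** *Let 𝒩 be a closed cone of operators over a compact set. Suppose Q_α ≥ 0 on 𝒩 and Q_β > 0 on 𝒩 ∩ {Q_α = 0}. Then Q_{Nα+β} > 0 on 𝒩 for all large N.*

*Proof.* On the compact set of unit vectors of 𝒩 where Q_β ≤ 0, the function Q_α has a positive lower bound. ∎

**Lemma 2.** *Let H = {w = 0} be a smooth hypersurface, and let ρ = |w|²e^φ, where φ is smooth and φ|_H is strictly plurisubharmonic. Let D be an operator at a point of H. Then*
$$Q_{\rho^2}(D)=e^{2\varphi}|D(w^2)|^2.$$
*If D(w²) = 0, then Q_ρ(D) ≥ 0, with equality exactly when D is an operator on H.*

*Proof.* The first formula is immediate. For the second, multiply w by a holomorphic unit so that φ and dφ vanish at the point. Choose centered coordinates (z, w). When D(w²) = 0,
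$$Q_\rho(D)=|Dw|^2+\sum\varphi_{j\bar k}\,D(wz_j)\overline{D(wz_k)}.$$
This is nonnegative, and vanishes exactly when D kills the ideal (w). ∎

**Lemma 3.** *Let H be a smooth hypersurface with ample conormal bundle in a compact manifold. Suppose Q_α ≥ 0 everywhere, α is negatively curved off H, and α|_H is negatively curved. Then the class [α] contains a negatively curved form.*

*Proof.* Let ρ be the squared norm of the canonical section of 𝒪(H), for a metric whose restriction to H has negative curvature. Apply Lemmas 1 and 2 first to the cone D(w²) = 0 over H, and then to all operators over H. We obtain a form β = α + i∂∂̄(Nρ + Kρ²) that is negatively curved along H. By Lemma 1, (N′α + β)/(N′ + 1) is negatively curved everywhere for large N′. ∎

We also need a version for two curves that cross.

**Lemma 4.** *Let M be a compact surface with a Kähler class κ. Let E and L be smooth, possibly disconnected curves that meet transversally. Assume that all their components have negative self-intersection, and that the components of E have genus at least two. Suppose that*

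* *Q_α ≥ 0 on M;*
* *α is negatively curved off E ∪ L;*
* *α|_L is negatively curved on L ∖ E.*

*Then κ + N[α] contains a negatively curved form for all large N.*

*Proof.* At each node of E ∪ L, use coordinates with E = {z = 0} and L = {w = 0}. Local potentials at nodes are understood to be multiplied by cutoffs equal to 1 near the node.

*Step 1: the restrictions.* Choose a representative of κ whose restriction to each component of E has constant negative curvature. At each node, add the potential K(|z|² + |z|⁴). This does not change the restriction to E, and for large K it makes the restriction to L negatively curved at the node. Now add a large multiple of α. By Lemma 1 on L, the resulting form β has negatively curved restrictions to both E and L.

*Step 2: the nodes.* At a node, Q_β is a Hermitian form in the five variables
$$(Dz,\ D(z^2)),\qquad (Dw,\ D(w^2)),\qquad D(zw).$$
Its first two diagonal blocks are positive definite. Add a potential
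$$2\operatorname{Re}\sum_{j,k=1}^2c_{jk}z^j\bar w^k+K|zw|^2,$$
with the c_{jk} chosen to cancel the cross terms between those two blocks. For large K the Hermitian form becomes positive definite. This potential vanishes on E ∪ L. So we may also assume that β is negatively curved on a compact neighborhood V of the nodes.

*Step 3: the mixed directions.* Write Z₁ = E and Z₂ = L, and put j′ = 3 − j. Let ρ_j be the squared norm of the canonical section of 𝒪(Z_j), for a metric whose restriction to Z_j has negative curvature. Fix a smooth convex function m with m(t) = max(t, 0) for |t| ≥ 1. Define
$$f_{j,\delta}=\delta\exp m\big(\log(\rho_{j'}^{\varepsilon}/\delta)\big),\qquad u_{j,\delta}=f_{j,\delta}\,\rho_j .$$
The function f_{j,δ} is smooth and positive. It equals δ near Z_{j′}, and it equals $\rho_{j'}^\varepsilon$ where $\rho_{j'}^\varepsilon\ge e\delta$.

Since 0 ≤ m′ ≤ 1 and m″ ≥ 0, we have i∂∂̄ log f_{j,δ} ≥ −Cεω, where ω is a fixed Kähler form and C is independent of δ. Fix ε so small that Lemma 2 applies to u_{j,δ} along Z_j for every δ.

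Let 𝒩_j be the cone of operators over Z_j that kill the square of its defining function. For small δ, the germ of u_{j,δ} along Z_j ∖ int V is independent of δ. By Lemmas 1 and 2, there is therefore an N, independent of δ, such that $Q_\beta+NQ_{u_{j,\delta}}>0$ on 𝒩_j over that set. On 𝒩_j over Z_j ∩ V, the same expression is at least Q_β > 0. So on unit vectors of 𝒩_j it has a positive lower bound independent of δ.

Near Z_j we have u_{j′,δ} = δρ_{j′}. Hence, for small δ, the form
$$\beta'=\beta+Ni\partial\bar\partial(u_{1,\delta}+u_{2,\delta})$$
satisfies Q_{β′} > 0 on 𝒩₁ ∪ 𝒩₂. At the nodes, Q_{β′} = Q_β + O(δ) is positive on all operators.

*Step 4: the remaining directions.* Along E ∪ L we have $Q_{(\rho_1\rho_2)^2}\ge0$, and its zeros lie in 𝒩₁ ∪ 𝒩₂ or over the nodes. By Lemma 1, β′ + Ki∂∂̄(ρ₁ρ₂)² is negatively curved along E ∪ L for large K. Add a large multiple of α and apply Lemma 1 once more. ∎

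For a fibration π: X → B of Kähler manifolds, call a class in H^{1,1}(X, ℝ) *good at b* if its restriction to X_b contains a negatively curved form.

**Lemma 5** (cf. [W2, Proposition 1.7]). *Being good at b is an open condition on b. If one class is good at every b, then X has a Kähler form whose restriction to every fiber is negatively curved.*

*Proof.* Fix a representative η of the class. If the class is good at b, the ∂∂̄-lemma and smooth extension give a function φ on X such that η + i∂∂̄φ is negatively curved on X_b. By continuity, it is negatively curved on nearby fibers.

Patch these functions with a partition of unity on B. On each fiber the result is a constant convex combination of negatively curved forms, so it is negatively curved by linearity of Q. Finally, add a large multiple of a Kähler form pulled back from B. ∎

## 3. An orbifold metric on the symmetric square

Let C be a curve of gonality at least five, with a fixed-point-free automorphism σ of order three. Let q: C × C → S be the quotient map to the symmetric square. Let ℓ be the class of a curve p + C in S. Let θ be the pullback to S of the flat form representing the principal polarization of the Jacobian.

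The curve Γ = {y + σy : y ∈ C} is smooth and disjoint from the diagonal. Its normal bundle is T_C, which is negative. A *root chart* is a map (z, w) ↦ (z, ζ) = (z, w⁵), where (z, ζ) are local coordinates on S with Γ = {ζ = 0}.

Choose a metric on 𝒪(Γ) whose restriction to Γ has negative curvature, and put ρ = |s_Γ|^{2/5}. In root charts, ρ is smooth and satisfies the hypotheses of Lemma 2.

**Proposition 6.** *There are constants N, c, K > 0 and a smooth form γ in the class N[θ] + cℓ such that*
$$\alpha=\gamma+i\partial\bar\partial(\rho+K\rho^2)$$
*is negatively curved on S ∖ Γ and in the root charts.*

### 3.1. The null directions of θ

Up to a positive constant, Q_θ(D) = Σ|DF_k|². Here $F_k=\int^{y_1}\omega_k+\int^{y_2}\omega_k$, and the ω_k form an orthonormal basis of holomorphic one-forms. We claim that at every point of S,
$$\{Q_\theta=0\}=\mathbb C D_0,\qquad D_0=q_*(\partial_1\partial_2).\tag{3.1}$$

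By the gonality assumption and Riemann–Roch, H⁰(K_C) surjects onto K_C|_Z for every effective divisor Z of degree four. Off the diagonal, take Z = 2y₁ + 2y₂. Modulo constants and 𝔪³, the F_k then span z₁, z₁², z₂, z₂².

On the diagonal, take Z = 4y, and use the coordinates e₁ = z₁ + z₂ and e₂ = z₁z₂. Power sums of degree at least five lie in 𝔪³. So the F_k span the first four power sums, which modulo 𝔪³ are
$$e_1,\qquad e_1^2-2e_2,\qquad -3e_1e_2,\qquad 2e_2^2.$$

In both cases the null space is a line. It contains D₀, which is nonzero because D₀(z₁z₂) = 1. This proves (3.1).

Let μ = iλ dz∧dz̄ be the hyperbolic area form on C, and let Δ = λ⁻¹∂_z∂_{z̄}. For a form β on C × C, define the function
$$P\beta=\frac{Q_\beta(\partial_1\partial_2)}{\lambda(z_1)\lambda(z_2)}.$$
For a function u, write Pu = P(i∂∂̄u) = Δ₁Δ₂u. The operator P kills forms pulled back from either factor. We apply P to objects on S by pulling them back, so that Pη has the sign of Q_η(D₀).

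### 3.2. Descent across the diagonal

A smooth symmetric function on C × C need not be smooth on S. The next lemma repairs this. Put
$$\Lambda(u)=\int_C(\Delta_1u)(y,y)\,\mu(y).$$

**Lemma 7.** *Let u be a smooth symmetric real function on C × C, and let ε > 0. There is a smooth form η on S, in the class −2Λ(u)ℓ, with |Pη − Pu| < ε.*

*Proof.* Near the diagonal write z₁ = s + t and z₂ = s − t, so that (s, t²) are coordinates on S. Evaluating i∂∂̄u on antidiagonal vectors gives a global form
$$\beta=\tfrac i2\,u_{t\bar t}(s,0)\,ds\wedge d\bar s$$
on C. On the diagonal we have $u_{t\bar t}+u_{s\bar s}=4u_{1\bar1}$, so ∫β = 2Λ(u).

Choose any smooth form η₀ on S in the class −2Λ(u)ℓ. By the ∂∂̄-lemma,
$$i\partial\bar\partial u-\mathrm{pr}_1^*\beta-\mathrm{pr}_2^*\beta-q^*\eta_0=i\partial\bar\partial u'$$
for a smooth symmetric function u′. Thus Pu = Pη₀ + Pu′. Since dq(∂_t) = 0 on the diagonal, we also have $u'_{t\bar t}=0$ there.

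It suffices to approximate Pu′ uniformly by functions Pũ with ũ smooth on S. Multiplication by a smooth function on S preserves the condition $u'_{t\bar t}|_{t=0}=0$. Pieces supported off the diagonal are already smooth on S. By a partition of unity, we may therefore assume that u′ is supported in one chart (s, t).

Since u′ is even in t and has no |t|² term, Taylor's formula gives
$$u'=a_0(s)+2\operatorname{Re}\big(a_1(s)t^2\big)+a_2(s)|t|^4+r,$$
where r vanishes to order four along t = 0 and has no |t|⁴ term. The first three terms are smooth on S. Multiply them by a cutoff on S equal to 1 near the support of u′, so that r also has compact support in the chart.

As ∂₁∂₂ = (∂_s² − ∂_t²)/4, the value of Pr on the diagonal is a multiple of $r_{tt\bar t\bar t}$. So Pr = 0 on the diagonal.

Let χ be smooth, with χ = 0 on (−∞, 1] and χ = 1 on [2, ∞), and put χ_k = χ(−k⁻¹ log|t|). For j ≥ 1, the derivatives of χ_k of order j are O(k⁻¹|t|^{−j}). The derivatives of r of order 4 − j are O(|t|^j). Hence
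$$P(\chi_kr)=\chi_kPr+O(1/k),$$
which tends to zero uniformly. The function (1 − χ_k)r vanishes near the diagonal, so ũ = u′ − χ_k r is smooth on S. ∎

### 3.3. Proof of Proposition 6

*The singular term.* Along w = 0 in a root chart, the kernel of push-forward to S is
$$\mathcal V=\operatorname{span}(\partial_w,\ \partial_z\partial_w,\ \partial_w^2).$$
The image consists of the operators on Γ. It does not contain D₀, whose symbol has rank two there. By (3.1), 𝒱 is therefore the null space of Q_θ along w = 0. Moreover, Q_η vanishes on 𝒱 for every smooth form η on S. By Lemmas 1 and 2, we can fix K so that v = ρ + Kρ² satisfies Q_v > 0 on 𝒱.

Near the graph of σ, choose coordinates with z₂∘σ = z₁, and put ζ = z₂ − z₁. Then ρ = |ζ|^{2/5}e^φ with φ smooth, and
$$\partial_1\partial_2\bar\partial_1\bar\partial_2v=\Big(\frac4{25}\Big)^2e^\varphi|\zeta|^{-18/5}+O(|\zeta|^{-16/5}).$$
Let $d_\Gamma(y_1,y_2)=\min\{\operatorname{dist}(\sigma y_1,y_2),\operatorname{dist}(y_1,\sigma y_2)\}$. By symmetry and compactness, there are c₀, c₁ > 0 such that, off q⁻¹(Γ),
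$$Pv\ge c_0\,d_\Gamma^{-18/5}-c_1.\tag{3.2}$$

*The smooth correction.* For small δ, let k_δ(y₁, y₂) ≥ 0 be a smooth kernel that depends only on hyperbolic distance and is supported where that distance is at most δ. Normalize it to have mean value 1 in each variable. This is possible because small hyperbolic discs of equal radius are isometric, and we can arrange k_δ = O(δ⁻²). Put
$$b_\delta(y_1,y_2)=\tfrac12\big(k_\delta(\sigma y_1,y_2)+k_\delta(y_1,\sigma y_2)\big),\qquad f=\tfrac12+\tfrac12k_\varepsilon-b_\delta .$$
The function f is symmetric and has mean zero in each variable.

Let 𝒢 be the Green operator of Δ. Then u = 𝒢₁𝒢₂f is smooth and symmetric, and
$$Pu=f,\qquad \Lambda(u)=\iint\mathcal G(y_1,y_2)f(y_1,y_2)\,\mu(y_1)\mu(y_2).$$
The Green kernel is a positive multiple of log dist plus a bounded function. So for fixed δ, we have Λ(u) → −∞ as ε → 0. Choose ε with Λ(u) < 0. Lemma 7 then gives a smooth form η_δ on S, whose class is a positive multiple of ℓ, such that
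$$P\eta_\delta\ge\tfrac14-b_\delta.\tag{3.3}$$

*Conclusion.* Put β = i∂∂̄v + 4c₁η_δ. By (3.2) and (3.3),
$$P\beta\ge c_0\,d_\Gamma^{-18/5}-4c_1b_\delta.$$
The function b_δ is O(δ⁻²) and is supported where d_Γ ≤ δ. Since 18/5 > 2, the right side is positive for small δ. Also Q_β = Q_v > 0 on 𝒱.

So Q_β is positive on the null space of Q_θ, both off Γ and in the root charts. Apply Lemma 1 on finitely many compact pieces of charts that cover S. It shows that α = Nθ + β is negatively curved for large N. ∎

## 4. Towers of curves

A compact negatively curved manifold M has ample cotangent bundle. Therefore
$$H^0(Z,\nu^*T_M)=0\tag{4.1}$$
for every finite map ν: Z → M from a compact connected manifold of positive dimension.

We use the following form of the Kodaira–Oort construction; see [W2, Lemma 1.9] and [J, §3].

> **Triple covers.** Let H → U be a smooth projective family of connected curves of genus at least two over a connected projective manifold, with a section. After a connected finite étale base change, there is a smooth projective family of connected curves with a finite map of degree three to H. This map is totally ramified over the section, with local form (w, t) ↦ (w³, t), and is étale elsewhere.

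Let M₀ be any curve of genus at least two, and let T₀ be a point. Given the family M_{k−1} → T_{k−1}, apply the construction to the diagonal section of $M_{k-1}\times_{T_{k-1}}M_{k-1}\to M_{k-1}$. This gives a finite étale map η_k: T_k → M_{k−1}, a family of curves M_k → T_k, and a triple cover
$$M_k\longrightarrow M_{k-1}\times_{T_{k-1}}T_k.$$
Let b_k: M_k → M_{k−1} be its first component, and let R_k ≅ T_k be its ramification section. Then dim M_k = k + 1 and b_k|_{R_k} = η_k. So b_k is a submersion along R_k. It is also a submersion off R_k, where the triple cover is étale.

**Lemma 8.** *Every M_k is negatively curved.*

*Proof.* We use induction on k. Suppose a tangent vector ξ of T_k lifts to a holomorphic field V along a fiber of M_k → T_k. By (4.1), db_k(V) = 0. At the ramification point, db_k kills vertical vectors, so db_k(V) = dη_k(ξ) there. Thus ξ = 0. The family is effective, and [TY] applies. ∎

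## 5. Proof of Theorem A

### 5.1. The family of curves

Fix d ≥ 1. Let B → M_{d−1} be a connected finite étale cover, and consider
$$\mathcal C_0=M_{d-1}\times_{T_{d-1}}B\longrightarrow B$$
with its tautological section o. Choose B so that the monodromy on A = H₁(fiber, ℤ/15) is trivial. For d = 1 the family is a product, and we take B = M₀, an arbitrary curve of genus at least two.

By Lemma 8, B is negatively curved. The pointed family has two further properties.

**(a)** *No nonzero ξ ∈ T_bB has a holomorphic lift along the fiber that is tangent to o.* The projection of such a lift to T_{M_{d−1}} vanishes by (4.1), and tangency to o then gives ξ = 0.

**(b)** *The line bundle $\psi=o^*K_{\mathcal C_0/B}$ is ample.* Its dual is the pullback of the subbundle $T_{M_{d-1}/T_{d-1}}$ of $T_{M_{d-1}}$.

The section o gives π₁(𝒞₀) = π₁(fiber) ⋊ π₁(B). Since the monodromy on A is trivial, the map π₁(fiber) → A extends to a homomorphism that is trivial on π₁(B). We obtain an étale A-cover 𝒞 → 𝒞₀, with connected fibers over B, and a section p lifting o.

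Choose σ, τ ∈ A of orders 3 and 5. Put p_i = σⁱp for i ∈ ℤ/3. These three sections are disjoint, and each has normal bundle ψ⁻¹.

**Lemma 9.** *Every fiber C of 𝒞 → B has gonality at least five.*

*Proof.* A subgroup (ℤ/5)³ of A acts freely on C. Suppose f is a nonconstant function on C of degree at most four. Its translates generate the function field of a curve C′, and C → C′ has degree at most four.

This field is obtained from ℂ(f) by adjoining at most two translates. If two are needed, each extension has degree two. The Castelnuovo–Severi inequality bounds the genus by 9 after the first extension, and by 2·9 + 3 after the second. So g(C′) ≤ 21.

The stabilizer in (ℤ/5)³ of a point of C′ acts freely on the at most four points above it. Hence it is trivial, and the group acts freely on C′. Thus 125 divides 2g(C′) − 2, which forces g(C′) = 1. But a free action on an elliptic curve is by translations, and these contain no copy of (ℤ/5)³. ∎

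### 5.2. The branched cover

Let 𝒮 → B be the relative symmetric square of 𝒞. It contains the smooth divisors
$$W_i=p_i+\mathcal C\quad(i\in\mathbb Z/3),\qquad \Gamma=\{y+\sigma y\}.$$
They meet only along the three disjoint sections p_i + p_{i+1}. Near such a section there are fiber coordinates in which
$$W_i=\{z_1=0\},\qquad W_{i+1}=\{z_2=0\},\qquad \Gamma=\{z_1=z_2\}.$$

Let Y → 𝒮 be the blowup of these three sections. Let Σ be the union of the exceptional divisors and the strict transforms W_i′ and Γ′. It has simple normal crossings relative to B. The four strict transforms are pairwise disjoint.

**Lemma 10.** *There are a projective manifold X and a finite map h: X → Y, étale off Σ, such that π: X → B is a fibration. At every point over Σ, the map h has the local form*
$$(w_1,w_2,b)\mapsto(w_1^5,w_2,b)\quad\text{or}\quad(w_1,w_2,b)\mapsto(w_1^5,w_2^5,b),\tag{5.1}$$
*according as Σ has one or two branches there.*

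*Proof.* Fix a fiber S of 𝒮, and put L_i = W_i ∩ S. Let U = S ∖ (L₀ ∪ L₁ ∪ L₂ ∪ Γ), which is a fiber of Y ∖ Σ. Let S′ → S be the cover defined by π₁(S) → H₁(S, 𝔽₅), and let U′ be the preimage of U. Put
$$\Pi=\ker\big(\pi_1(U')\to H_1(U',\mathbb F_5)\big).$$

Since 5 is odd, H\*(S, 𝔽₅) is the symmetric part of H\*(C × C, 𝔽₅). By the Künneth formula, H²(S, 𝔽₅) is spanned by ℓ and by products of degree-one classes. These products vanish on S′. So on S′ we have [Γ] = aℓ for some a ∈ 𝔽₅.

Let Z = S′ ∖ U′, and consider the residue sequence
$$H^1(U',\mathbb F_5)\longrightarrow\bigoplus_{\text{irreducible components of }Z}\mathbb F_5\longrightarrow H^2(S',\mathbb F_5).$$
Whenever n₀ + n₁ + n₂ + an = 0 in 𝔽₅, it gives a character of π₁(U′) with value n_i on all meridians over L_i and value n on all meridians over Γ.

At a triple point, the three values n_i, n_{i+1}, n can be prescribed arbitrarily, since n_{i+2} is free. The value on the exceptional meridian is their sum. So the two meridians at any crossing of Σ are independent in H₁(U′, 𝔽₅). It follows that Π meets each local fundamental group ℤ^k along Σ exactly in 5ℤ^k, for k = 1, 2.

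The map Y ∖ Σ → B is a topological fiber bundle. It has the section τp + τp, which avoids the W_i and Γ. Hence
$$\pi_1(Y\setminus\Sigma)=\pi_1(U)\rtimes\pi_1(B).$$
The subgroup π₁(U′) is normal in this group, since it is the kernel of the monodromy-equivariant map π₁(U) → H₁(S, 𝔽₅). Its characteristic subgroup Π is therefore normal too.

The subgroup Π ⋊ π₁(B) defines a finite cover of Y ∖ Σ with connected fibers over B. Near Σ, each component of this cover corresponds to 5ℤ^k ⊂ ℤ^k. Filling in with the models (5.1) gives a compact manifold X, finite over Y and smooth over B. It is projective because Y is. ∎

### 5.3. Curvature of the fibers

Fix b ∈ B, and let ϖ: X_b → S be the natural map. Let E and L be the reduced preimages in X_b of the exceptional curves and of the strict transforms L_i′. By (5.1), E and L are smooth and meet transversally.

Each exceptional curve has self-intersection −1, and (L_i′)² = 1 − 2 = −1. The fifth power of the normal bundle of a component of E or L is the pullback of the normal bundle of its image. So all these components have negative self-intersection.

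A component of E covers ℙ¹ with exactly three branch values, and all ramification indices over them equal five. Since 2 − 3·(4/5) < 0, its genus is at least two.

By Lemma 9, Proposition 6 applies to S and gives a form α. The divisor ϖ\*Γ is divisible by five, so ϖ lifts locally to the root charts. Hence ϖ\*α is smooth, has Q ≥ 0, and lies in a class ϖ\*(N_b[θ] + c_bℓ) with c_b > 0.

Off E ∪ L, the map ϖ or its local lift is a local biholomorphism. On L ∖ E, the map ϖ|_L is an immersion into S ∖ Γ. So ϖ\*α satisfies all the hypotheses of Lemma 4.

It remains to find one class that is good at every b. The class ℓ is the restriction of [W₀]. The class [θ] also extends to 𝒮, by the identity
$$[\theta]=(g(C)+1)\ell-\tfrac12[\text{diagonal}]$$
of [ACGH, Chapter VIII, §5]. Denote the resulting classes on X by ℓ and Θ, and fix a Kähler class κ on X.

By Lemma 4, κ + k(c_bℓ + N_bΘ) is good at b for large k. By openness and compactness, there are finitely many classes κ + a_jℓ + a_j′Θ such that at each b one of them is good. Let a = max a_j.

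On X_b, both Θ and ℓ + (N_b/c_b)Θ have representatives with Q ≥ 0. Adding nonnegative multiples of them preserves goodness at b. So for each b, the class κ + aℓ + a′Θ is good at b for all large a′. Openness and compactness give a single a′ that works for all b. Lemma 5 now proves assertion (1).

### 5.4. Effectivity

Suppose ξ ∈ T_bB lifts to V ∈ H⁰(X_b, T_X|_{X_b}). The normalized trace of dh(V) under the finite flat map X_b → Y_b is a holomorphic lift of ξ along Y_b. By (5.1), this lift is tangent to every component of Σ.

Push it down to 𝒮, and extend it across the three blown-up points of S by Hartogs' theorem. The result is a lift of ξ along S that is tangent to W₀ and W₁. Its restriction to L₀ is a lift of ξ along the fiber C of W₀ ≅ 𝒞. This lift is tangent to W₀ ∩ W₁, which is the section p₁.

Since H⁰(C, T_C) = 0, a lift of ξ along C is unique, and hence A-invariant. It descends to a lift on 𝒞₀ that is tangent to o. By (a), ξ = 0. This proves assertion (2).

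### 5.5. The positive subbundle

The pullback of W₀ to 𝒞 ×_B 𝒞 is pr₁\*p₀ + pr₂\*p₀. Restrict its line bundle to {y₁ = p₀} ≅ 𝒞. This gives
$$N_{W_0/\mathcal S}\simeq\mathcal O_{\mathcal C}(p_0)\otimes\psi^{-1}.$$
Two of the blowup centers lie in W₀, where they are the divisors p₁ and p₂. The third is disjoint from W₀. So W₀′ ≅ 𝒞, and
$$\mathcal L:=N_{W_0'/Y}\simeq\mathcal O_{\mathcal C}(p_0-p_1-p_2)\otimes\psi^{-1}.$$

Choose a smooth connected projective curve B₁ ⊂ B, and put e = deg ψ|_{B₁}. By (b), e > 0. On the surface 𝒞|_{B₁}, the sections p_i are disjoint and satisfy p_i² = −e. With F the class of a fiber,
$$\mathcal L^2=(p_0-p_1-p_2-eF)^2=-3e+2e=-e<0.$$
A nef line bundle on a projective surface has nonnegative square. So ℒ⁻¹ is not nef, and there is an irreducible curve G₀ ⊂ W₀′ with ℒ·G₀ > 0. This curve is not a fiber, since ℒ·F = −1.

Let R be the reduced preimage of W₀′ in X. It is smooth, and h\*W₀′ = 5R. Let ν: G → R be the normalization of an irreducible curve lying over G₀. Then
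$$5\deg\nu^*N_{R/X}=\deg(G\to G_0)\,(\mathcal L\cdot G_0)>0.$$

At a general point of R, the kernel of dh is a line. In the coordinates (5.1), with R = {w₁ = 0}, it is spanned by ∂/∂w₁. It therefore extends to a line subbundle of T_{X/B}|_R complementary to T_R, and this subbundle is isomorphic to N_{R/X}. Its pullback by ν has positive degree. This proves assertion (3), and Theorem A. ∎

## 6. Proof of Theorem B

Use the tower of Section 4, with k = n + d − 1. Put B = M_{d−1} and Y = M_k, and define submersions
$$f'=b_d\circ\cdots\circ b_{k-1}:M_{k-1}\to B,\qquad f=f'\circ b_k:Y\to B.$$
Let R = R_{k−1}. Since n ≥ 2, we have k − 1 ≥ d. As b_{k−1}|_R is étale, f′|_R is a submersion. The normal bundle of R is $T_{M_{k-1}/T_{k-1}}|_R$, which is negative by Lemma 8.

Apply the triple cover construction to the family M_{k−1} → T_{k−1} with the section R. This gives a finite map M′ → M_{k−1}, ramified with index three at every point over R and étale elsewhere. Let T̂ be a connected component of $M'\times_{M_{k-1}}T_k$, and put
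$$X=Y\times_{T_k}\widehat T.$$
Then X is a connected projective manifold of dimension n + d. The projection h: X → Y is finite. It is ramified with index three over the smooth divisor $W=Y|_{\eta_k^{-1}(R)}$ and is étale elsewhere. Put π = f∘h.

*Smoothness.* The divisor η_k⁻¹(R) is étale over T_{k−1}. So b_k|_W is étale off W ∩ R_k, and it restricts to an étale map W ∩ R_k → R. Since f′ and f′|_R are submersions, so is f|_W. Locally, h therefore has the form (w, y, b) ↦ (w³, y, b), with b a coordinate system on B. Hence π is a submersion.

The finite part of the Stein factorization of π is étale. Replacing B by that cover, which is still negatively curved, makes the fibers connected.

*Curvature of the fibers.* Let ω_Y be a negatively curved form on Y. Let F be a fiber of π, and let H ⊂ F be the smooth hypersurface where h ramifies. The form α = h\*ω_Y|_F has Q_α ≥ 0. The map h is an immersion on F ∖ H, and h|_H is an immersion. So α is negatively curved off H, and α|_H is negatively curved.

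The map f is finite on each fiber of Y → T_k. Therefore the composite F → T_k → M_{k−1} is finite. It pulls R back to 3H, so the conormal bundle of H is ample. By Lemma 3, the class [h\*ω_Y] is good at every point. Lemma 5 gives assertion (1).

*Effectivity.* A lift V of ξ ≠ 0 along F would give a nonzero section dh(V) of h\*T_Y|_F. This contradicts (4.1).

*Failure of ampleness.* As in [W2], choose t ∈ T̂ and a nonzero tangent vector ξ at t that is killed by the differential of T̂ → T_k. Then (0, ξ) is a nowhere vanishing section of T_X along the compact curve over t. So Ω¹_X has a trivial quotient on that curve and is not ample. ∎
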